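\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{The Extremals of the Top-Heavy Inequality for Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The top-heavy inequality, conjectured by Dowling and Wilson and proved by
Braden, Huh, Matherne, Proudfoot, and Wang, states that a matroid of rank
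$r$ has no more flats of rank $k$ than of rank $j$ when $k\le j\le r-k$.
The matroids that attain equality are known for $k=1$, by classical
theorems of de Bruijn--Erd\H{o}s and Greene. We determine them for all $k$
and $j$. Two mechanisms account for every extremal: modularity, and the
deletion of points that are not needed to span the flats of rank $k$. The
second has no counterpart for $k=1$, and it ties the non-modular extremals
to strong blocking sets in finite projective spaces. The proof adapts the
method by which Shenfeld and van Handel found the extremals of the
Alexandrov-Fenchel inequality for polytopes: a local inequality shows that
equality passes to projections, and the projections are then glued. As
applications, we obtain a sharp strengthening of the top-heavy inequality,
and we describe the extremal point configurations in real and complex
projective space.
\end{abstract}

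\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The top-heavy inequality and the extremal problem}

Let $E$ be a finite set of points that spans a projective space of
dimension $r-1$, and let $W_k$ be the number of $(k-1)$-dimensional
subspaces spanned by points of $E$. A theorem of de Bruijn and Erd\H{o}s
\cite{dBE48} asserts that $W_1\le W_2$ when $r=3$: non-collinear points in
the plane determine at least as many lines as there are points. For any
matroid $M$ one may define $W_k(M)$ as the number of its flats of rank $k$.
These are the \emph{Whitney numbers} of the second kind, and the general
form of the de Bruijn--Erd\H{o}s theorem reads as follows.

\begin{thm}[Top-heavy inequality]
\label{thm:top}
For any matroid $M$ of rank $r$, we have
$$
W_k(M)\le W_j(M)\qquad\text{whenever}\quad 0\le k\le j\le r-k.
$$
\end{thm}

Theorem \ref{thm:top} was conjectured by Dowling and Wilson in the 1970s
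\cite{DW74,DW75}. It was proved for representable matroids by Huh and Wang
\cite{HW17}, and in general by Braden, Huh, Matherne, Proudfoot, and Wang
\cite{BHMPW}, who constructed the intersection cohomology of a matroid for
this purpose. The subject of this paper is the question of which matroids
attain equality.

Each of the classical results came with an answer to this question.
Equality holds in the de Bruijn--Erd\H{o}s theorem only for near-pencils and
finite projective planes. Greene \cite{Gre70} showed that $W_1=W_{r-1}$
holds precisely for modular matroids. Dowling and Wilson \cite{DW75} proved
the summed inequality $W_1+\cdots+W_k\le W_{r-k}+\cdots+W_{r-1}$, and found
that its extremals are again the modular matroids. For the individual
inequalities of Theorem \ref{thm:top} with $k\ge2$, however, the extremal
problem has to our knowledge remained unsolved.

The known proofs do not indicate what the answer should be. They show that a
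certain linear map is injective, by extending it to a larger space on which
the hard Lefschetz theorem holds, and they do not describe its cokernel. Nor
does the classical answer persist. If one point is deleted from the binary
projective geometry of rank five, the Whitney numbers become
$$
1,\ 30,\ 155,\ 155,\ 31,\ 1.
$$
This matroid is not modular, and yet $W_2=W_3$.

\subsection{Main results}

We solve the extremal problem for all matroids and all $k<j\le r-k$
(Theorem \ref{thm:main}). The inequality is always strict when $j<r-k$. When
$j=r-k$, equality holds if and only if the matroid agrees with a modularmatroid in all ranks at least $k$. An equivalent condition is that every
hyperplane meets every flat of rank $k+1$ in a flat of rank at least $k$.

Our method comes from convex geometry. Shenfeld and van Handel \cite{SvH23}
characterized the extremals of the Alexandrov-Fenchel inequality for
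polytopes by exploiting that the equality condition sees an extremal only
on a certain support. They change the extremal off this support until it
satisfies a local inequality, deduce that equality is inherited by
projections, and recover the extremal by gluing its projections. The
top-heavy inequality is linear rather than quadratic, and it is not an
inequality between mixed volumes. Nonetheless, each of these steps turns
out to have a counterpart for it (section \ref{sec:overview}).

\subsection{Extensions and applications}

In section \ref{sec:decomp} we list the extremals explicitly. Every
non-modular extremal is the direct sum of a modular matroid and a strong
blocking set in a finite projective space of rank at least five.

Section \ref{sec:appl} contains several consequences. We sharpen Theorem
\ref{thm:top} to $W_j-W_k\ge\binom rj-\binom rk$. We show that over a field
of characteristic zero, the only extremal point configurations are those
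that lie on a system of independent points and lines. Finally, we show that
$W_k=W_{r-k}$ if and only if the flats of rank $k$ span the intersection
cohomology in degree $k$.

\section{Two extremal mechanisms}

We begin with some standard facts, for which we refer to \cite{Oxl11}. We
then describe two sources of equality and state the main result.

\subsection{Basic facts}

All matroids are finite. As Whitney numbers depend only on the lattice of
flats $\LL(M)$, we take matroids to be simple, and contractions are always
understood to be simplified. Thus $\LL(M/B)$ is the interval above the flat
$B$ in $\LL(M)$. For a point configuration, $M/e$ is its projection from the
point $e$.

Throughout, $M$ is a matroid of rank $r$ on a set $E$. Flats of rank $1$,
$2$, $r-2$, and $r-1$ are called \emph{points}, \emph{lines},
\emph{colines}, and \emph{hyperplanes}. The matroid is \emph{modular} if
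$\rk X+\rk Y=\rk(X\vee Y)+\rk(X\cap Y)$ for all flats $X,Y$. We write
$\PG(n-1,q)$ for the projective geometry of rank $n$ over the field with $q$
elements. The following facts are classical \cite[\S 6.9]{Oxl11},
\cite[Chapter IV]{Bir67}.

\begin{lem}
\label{lem:mod}
The following hold.
\begin{enumerate}[a.]
\item A matroid is modular if and only if each hyperplane meets each line.
\item A matroid is modular if and only if it is a direct sum of points,
lines, finite projective planes, and geometries $\PG(n-1,q)$ with $n\ge4$.
\item If $M$ is modular, then its contractions are modular, the order dual
of $\LL(M)$ is the lattice of flats of a modular matroid, and
$W_i(M)=W_{r-i}(M)$ for all $i$.
\item In a modular matroid, a set of points is a flat if and only if it
contains the line through any two of its points.
\end{enumerate}
\end{lem}

The base case of our induction is the result of Greene \cite{Gre70}.

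\begin{lem}
\label{lem:greene}
If $r\ge2$, then $W_1(M)\le W_{r-1}(M)$, with equality if and only if $M$ is
modular.
\end{lem}

\subsection{Extremal mechanisms}

\subsubsection{Modularity}

The first source of equality is projective duality. By Lemma
\ref{lem:mod}, a modular matroid satisfies $W_k=W_{r-k}$ for every $k$.

\subsubsection{Support}

The second source is that the equation $W_k=W_{r-k}$ does not involve the
flats of rank less than $k$. We may therefore alter the matroid in any way
that leaves the higher flats intact.

\begin{defn}
Let $k\ge1$, and let $N$ be a matroid of rank $r$ whose restriction to $E$
is $M$.
\begin{enumerate}[a.]
\item $M$ is \emph{$k$-dense} in $N$ if every flat $Y$ of $N$ of rank at
least $k$ is spanned by $Y\cap E$.
\item $M$ is \emph{$k$-modular} if it is $k$-dense in some modular matroid.
\end{enumerate}
\end{defn}

If $M$ is $k$-dense in $N$, then $Y\mapsto Y\cap E$ is a rank-preserving
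isomorphism between their posets of flats of rank at least $k$, whose
inverse is the closure in $N$. The relation of being $k$-dense is
transitive, and $1$-modular means modular. Combining the two mechanisms
gives the following.

\begin{lem}
\label{lem:easy}
If $1\le k<r/2$ and $M$ is $k$-modular, then $W_k(M)=W_{r-k}(M)$.
\end{lem}

\begin{proof}
If $M$ is $k$-dense in the modular matroid $N$, then
$W_k(M)=W_k(N)=W_{r-k}(N)=W_{r-k}(M)$.
\end{proof}

\begin{example}
\label{ex:hole}
Let $M$ be obtained from $\PG(r-1,q)$ by deleting a subspace $D$ of rank
$m$, where $1\le m<r/2$. Any subspace $Y\not\subseteq D$ is spanned by
$Y\setminus D$. Thus $M$ is $(m+1)$-modular, and
$$
W_{r-k}(M)-W_k(M)=\binom mk_q\qquad\text{for }1\le k<r/2,
$$
where the right-hand side is the number of subspaces of rank $k$ in $D$.
Choosing $m=k-1$ yields a non-modular extremal for each $2\le k<r/2$.
\end{example}

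\subsection{Main result}

Our main result states that there are no other extremals.

\begin{thm}
\label{thm:main}
Let $M$ be a matroid of rank $r$, and let $1\le k<r/2$. Then $W_k(M)<W_j(M)$
whenever $k<j<r-k$. Moreover, the following are equivalent:
\begin{enumerate}[a.]
\item $W_k(M)=W_{r-k}(M)$.
\item $\rk(F\cap X)\ge k$ for every hyperplane $F$ and every flat $X$ of
rank $k+1$.
\item $M$ is $k$-modular.
\end{enumerate}
\end{thm}

In particular, whenever $W_k<W_{r-k}$, this is certified by a single pair of
flats.

\subsection{Prior work}

The case $k=1$ of the equivalence in Theorem \ref{thm:main} consists of
Lemmas \ref{lem:mod} and \ref{lem:greene}. The equality case of the summed
inequality of \cite{DW75} does not bear on the case $k\ge2$, as by Theorem
\ref{thm:top} it includes the condition $W_1=W_{r-1}$.

Geometric lattices with modular upper intervals were studied by Wille
\cite{Wil67} and Kantor \cite{Kan74}, who embedded them in modular lattices
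by adjoining bundles of lines as new points. The construction of section
\ref{sec:glue} is of this classical type. The implication $b\Rightarrow c$,
which involves no counting, should be regarded as a case of Kantor's
embedding theorem. We prove what we need directly, because we must adjoin
one point at a time. The new content of Theorem \ref{thm:main} is that the
numerical condition $a$ forces this geometry.

The method of \cite{SvH23} was taken up in algebraic geometry by Hu and Xiao
\cite{HX23}, who studied the kernels of products of nef classes; see
\cite{Hu26} for recent progress on that problem. Our problem concerns
instead the cokernel of an injective Lefschetz map on a module that lacks
Poincar\'e duality. Equality cases of log-concavity inequalities for
matroids, which are of a different nature, may be found in
\cite{MNY21,CP24}.

\section{Preliminaries}

\subsection{The M\"obius algebra and intersection cohomology}
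\label{sec:ih}

The following material is taken from \cite{BHMPW22,BHMPW}. The
\emph{augmented Chow ring} $\CH=\CH(M)$ is the commutative graded
$\mathbb{Q}$-algebra with generators $y_e$ for $e\in E$ and $x_F$ for flats
$F\ne E$, all of degree one, and relations
$$
y_e=\sum_{F\not\ni e}x_F,\qquad
y_ex_F=0\ \text{ if }e\notin F,\qquad
x_Fx_G=0\ \text{ if $F,G$ are incomparable}.
$$
Note that $y_e^2=0$. There is a linear map $\deg:\CH^r\to\mathbb{Q}$ such
that $\deg(x_{A_0}\cdots x_{A_{r-1}})=1$ for every chain of flats
$A_0\subset\cdots\subset A_{r-1}$ with $\rk A_i=i$.

The subalgebra $\HH=\HH(M)$ generated by the $y_e$ is the \emph{graded
M\"obius algebra}. Its component $\HH^i$ has a basis $(y_A)$ indexed by the
flats of rank $i$, and
\begin{equation}
\label{eq:mult}
y_ey_A=y_{A\vee e}\ \text{ if }e\notin A,\qquad y_ey_A=0\ \text{ if }e\in A.
\end{equation}
In particular, $\dim\HH^i=W_i(M)$. We set $L:=\sum_{e\in E}y_e$. The one
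deep result that we use is the following part of the main theorem of
\cite{BHMPW}, from which Theorem \ref{thm:top} also follows.

\begin{thm}
\label{thm:ih}
There is a graded $\HH$-submodule $\IH$ of $\CH$ that contains $\HH$ and has
the following properties.
\begin{enumerate}[a.]
\item \emph{(Poincar\'e duality.)} For each $i$, the pairing
$(u,v)\mapsto\deg(uv)$ between $\IH^i$ and $\IH^{r-i}$ is nondegenerate.
\item \emph{(Hodge-Riemann relations.)} If $k\le r/2$ and $v\in\IH^k$
satisfies $L^{r-2k+1}v=0$, then $(-1)^k\deg(L^{r-2k}v^2)\ge0$, with equality
only if $v=0$.
\end{enumerate}
\end{thm}

\subsection{Linear classes and extensions}
\label{sec:lin}

A set of hyperplanes of $M$ is a \emph{linear class} if, whenever two of its
members intersect in a coline, it contains every hyperplane through that
coline. We order the linear classes by \emph{reverse} inclusion. They form a
lattice $\NN(M)$, in which the join is the intersection of sets and the top
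element $\hat1$ is the empty class.

For a flat $Y$, the set $Y^*$ of hyperplanes that contain $Y$ is a linear
class. The map $Y\mapsto Y^*$ is an order embedding of $\LL(M)$ in $\NN(M)$
that preserves joins, and we use it to regard flats as elements of $\NN(M)$.
It need not preserve meets. The symbol $\wedge$ will always denote the meet
in $\NN(M)$.

Linear classes specify the positions at which a new element can be added to
$M$. This is a theorem of Crapo \cite{Cra65}; see also \cite[\S 7.2]{Oxl11}.

\begin{lem}
\label{lem:crapo}
For each $p\in\NN(M)$, there is a (not necessarily simple) matroid $M+p$ of
rank $r$ on $E\sqcup\{p\}$ whose restriction to $E$ is $M$, such that a flat
$Y$ of $M$ has $p$ in its closure if and only if $p\le Y$ in $\NN(M)$.
\end{lem}

The lattice $\NN(M)$ also recovers the modular matroid in which $M$ is
dense.

\begin{lem}
\label{lem:completion}
Let $M$ be $k$-dense in a modular matroid $N$, where $k\le r-2$. Then there
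is an isomorphism $\LL(N)\cong\NN(M)$ that takes $\cl_N(Y)$ to $Y$ for every
flat $Y$ of $M$.
\end{lem}

\begin{proof}
As $k\le r-2$, the matroids $M$ and $N$ have the same hyperplanes and
colines, with the same incidences. Thus $\NN(M)=\NN(N)$. The hyperplanes and
colines of $N$ are the points and lines of the order dual of $\LL(N)$. By
parts $c$ and $d$ of Lemma \ref{lem:mod}, the linear classes of $N$ are
therefore exactly the sets $Z^*$ with $Z\in\LL(N)$. Finally, a hyperplane of
$M$ contains $Y$ if and only if its closure in $N$ contains $\cl_N(Y)$.
\end{proof}

\section{Overview of the proof}
\label{sec:overview}

We prove Theorem \ref{thm:main} by induction on $k$. The induction step has
an algebraic part and a geometric part, which are independent of one
another.

\subsection{The local top-heavy inequality}

We first need to know that projections of an extremal are extremal. This
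will follow from a lower bound for the deficit in Theorem \ref{thm:top} in
terms of the flats through a single point.

\begin{thm}[Local top-heavy inequality]
\label{thm:local}
For any $e\in E$ and $1\le k<j\le r-k$,
\begin{align*}
W_j(M)-W_k(M)\ \ge\ &\big\{W_j(M/e)-W_{k-1}(M/e)\big\}\\
&+\big\{W_{j-1}(M/e)-W_k(M/e)\big\}.
\end{align*}
\end{thm}

As $M/e$ has rank $r-1$, both terms in braces are nonnegative by Theorem
\ref{thm:top}. In particular, for $1\le k<r/2$ we obtain
\begin{equation}
\label{eq:inherit}
W_k(M)=W_{r-k}(M)\quad\Longrightarrow\quad W_{k-1}(M/e)=W_{r-k}(M/e).
\end{equation}
The conclusion is the equality condition for $M/e$, with $k-1$ in place of
$k$.

To prove Theorem \ref{thm:local}, we correct a cohomology class by a
multiple of $y_e$ so that the Hodge-Riemann relations apply to it. The
correction must solve a linear system, which is in general singular. We
follow the scheme of \cite[\S 7.3]{SvH23}: solvability is checked by the
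Fredholm alternative, and the dual condition is supplied by the equality
case of the underlying quadratic inequality.

\subsection{The gluing argument}

By \eqref{eq:inherit} and the induction hypothesis, every projection of an
extremal is $(k-1)$-modular. This information does not suffice. For example,
an affine geometry over a finite field has modular projections, but it has
disjoint hyperplanes and is not $2$-modular. What can be extracted from the
projections is one missing point.

\begin{thm}[Gluing]
\label{thm:glue}
Let $k\ge2$ and $r\ge k+3$. Suppose that $M$ is not modular, and that $M/e$
is $(k-1)$-modular for every $e\in E$. Then $M$ is $k$-dense in a simple
matroid with $|E|+1$ points.
\end{thm}

Here we use the freedom that is provided by the support mechanism. The new
point does not change the flats of rank at least $k$, so the enlarged
matroid is again extremal. We may then apply \eqref{eq:inherit} to it,
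\emph{including at the new point}, and glue once more. This process can only
end at a modular matroid.

\part{The local top-heavy inequality}

\section{Proof of the local top-heavy inequality}

Throughout this section we fix $e\in E$ and $1\le k<j\le r-k$, and we write
$$
y:=y_e,\qquad d:=r-2k.
$$

\subsection{Reduction to an injectivity statement}

As $y^2=0$, we may form the spaces
$$
C^i:=\{u\in\HH^i:yu=0\}\big/\,y\HH^{i-1}.
$$
By \eqref{eq:mult}, the space $y\HH^i$ is spanned by the $y_A$ such that $A$
has rank $i+1$ and contains $e$. Thus $\dim y\HH^i=W_i(M/e)$, and
$$
\dim C^i=W_i(M)-W_i(M/e)-W_{i-1}(M/e).
$$
Theorem \ref{thm:local} is therefore the statement that
$\dim C^k\le\dim C^j$. We will prove it by showing that multiplication by
$L^{j-k}$ induces an injection $C^k\to C^j$.

\subsection{The linear system}

We first prove the corresponding statement for $\IH$. It is a case of the
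hard Lefschetz theorem for the graded pieces of a weight filtration, a
principle that is well known in Hodge theory (cf.\ \cite{CKS87,AHL25}). As
$y^2=0$, it has a short direct proof.

\begin{prop}
\label{prop:fred}
Let $u\in\IH^k$ satisfy $yu=0$ and $L^du\in y\,\IH$. Then
$u\in y\,\IH^{k-1}$.
\end{prop}

\begin{proof}
Write $L^du=yz$ with $z\in\IH^{r-k-1}$.

\medskip
\textbf{Step 1.} We claim that there is a solution $w\in\IH^{k-1}$ of
\begin{equation}
\label{eq:system}
L^{d+1}yw=L^{d+1}u.
\end{equation}
Define $T:\IH^{k-1}\to\IH^{r-k+1}$ by $Tw:=L^{d+1}yw$. These two spaces are
dual by part $a$ of Theorem \ref{thm:ih}, and $T$ is symmetric with respect
to this duality. Thus \eqref{eq:system} is solvable provided that
$\deg(w_0L^{d+1}u)=0$ for every $w_0\in\ker T$.

Let $w_0\in\ker T$ and $v_0:=yw_0\in\IH^k$. Then $L^{d+1}v_0=0$, and
$v_0^2=0$ as $y^2=0$. So $v_0$ attains equality in the Hodge-Riemann
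relations, and hence $v_0=0$. It follows that
$$
\deg(w_0L^{d+1}u)=\deg(w_0\,yLz)=\deg(v_0Lz)=0,
$$
which proves the claim.

\medskip
\textbf{Step 2.} Let $w$ solve \eqref{eq:system}, and set $v:=u-yw\in\IH^k$.
Then
$$
L^{d+1}v=0,\qquad yv=0,\qquad L^dv=y(z-L^dw).
$$
The last two identities give $\deg(L^dv^2)=0$. By the first identity and the
Hodge-Riemann relations, $v=0$. Thus $u=yw$.
\end{proof}

\subsection{Return to the M\"obius algebra}

The class $w$ need not lie in $\HH$. The next lemma shows that this does no
harm.

\begin{lem}
\label{lem:sat}
$\HH^k\cap y\,\CH^{k-1}=y\HH^{k-1}$.
\end{lem}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $u=\sum_{\rk B=k}u_By_B$ lie in
$y\,\CH^{k-1}$. We must show that $u_A=0$ for each flat $A$ of rank $k$ with
$e\notin A$. Choose a chain of flats $A_0\subset\cdots\subset A_{r-1}$ with
$\rk A_i=i$ and $A_k=A$, and let
$$
\gamma:=x_{A_k}x_{A_{k+1}}\cdots x_{A_{r-1}}\in\CH^{r-k}.
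$$
Then $y_f\gamma=0$ for all $f\notin A$. In particular, $y\gamma=0$, and
$y_B\gamma=0$ for every flat $B\ne A$ of rank $k$. Consequently
$$
0=\deg(u\gamma)=u_A\deg(y_A\gamma).
$$

It remains to check that $\deg(y_A\gamma)\ne0$. For $1\le i\le k$, choose
$f\in A_i\setminus A_{i-1}$. Then
$$
y_{A_i}x_{A_i}=\sum_{G\not\ni f}y_{A_{i-1}}x_Gx_{A_i}
=y_{A_{i-1}}x_{A_{i-1}}x_{A_i},
$$
as a term of the sum vanishes unless $G$ contains $A_{i-1}$ and is
comparable to $A_i$. Applying this identity for $i=k,\ldots,1$ gives
$y_A\gamma=x_{A_0}\cdots x_{A_{r-1}}$, so $\deg(y_A\gamma)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $u\in\HH^k$ satisfy $yu=0$ and $L^{j-k}u\in y\HH^{j-1}$. As $j-k\le d$,
we have $L^du\in y\HH\subseteq y\,\IH$. Proposition \ref{prop:fred} and Lemma
\ref{lem:sat} yield $u\in y\HH^{k-1}$. Thus $L^{j-k}:C^k\to C^j$ is
injective, and $\dim C^k\le\dim C^j$.
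\end{proof}

\part{Gluing}

\section{Construction of a missing point}
\label{sec:glue}

This section is devoted to the proof of Theorem \ref{thm:glue}, whose
assumptions are in force throughout. Note that $r\ge5$. All joins and meets
are taken in $\NN:=\NN(M)$.

\subsection{The induction hypothesis}

For $e\in E$, let $\NN_e$ be the interval $[e,\hat1]$ in $\NN$. It consists
of the linear classes all of whose members contain $e$, so
$\NN_e=\NN(M/e)$. The matroid $M/e$ has rank $r-1$ and is $(k-1)$-modular,
with $k-1\le r-3$. By Lemma \ref{lem:completion}, $\NN_e$ is therefore the
lattice of flats of a modular matroid of rank $r-1$.

For an element $x\in\NN$ that lies above some point, define $\rk x$ to be
$r$ minus the length of the interval $[x,\hat1]$. This agrees with the rank
function of $M$ on nonempty flats. In particular, the points, lines, and
planes of $\NN_e$ have rank $2$, $3$, and $4$. We record what we know about
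$\NN$.
\begin{enumerate}[1.]
\item Each $\NN_e$ is a modular lattice, graded by $\rk$.
\item Every element of $\NN_e$ of rank at least $k$ is a flat of $M$.
\item If $x\in\NN_e$ and $g\in E$ with $g\not\le x$, then
$\rk(x\vee g)=\rk x+1$.
\end{enumerate}
The second property is the density of $M/e$ in its modular matroid. The
third holds because $e\vee g$ is an atom of $\NN_e$.

\subsection{Gluing the projections}

As $M$ is not modular, Lemma \ref{lem:mod} provides a hyperplane $F$ and a
line $\ell$ with $F\cap\ell=\varnothing$. We fix them from now on. We aim to
construct the point at which $F$ and $\ell$ ought to meet, by specifying the
line $p_g$ that joins it to each $g\in E$.

For $f\in F$ there is an evident choice, namely
$$
p_f:=F\wedge(\ell\vee f)\in\NN_f.
$$
Here $\ell\vee f$ has rank $3$ and is not below the coatom $F$ of the
modular lattice $\NN_f$. Thus $\rk p_f=2$. For $f,f'\in F$, the modular law
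in $\NN_f$ and in $\NN_{f'}$ gives
\begin{equation}
\label{eq:ff}
p_f\vee f'=F\wedge(\ell\vee f\vee f')=p_{f'}\vee f.
\end{equation}
We now extend the definition to the points outside $F$.

\begin{lem}
\label{lem:extend}
For each $g\in E\setminus F$ there exists $p_g\in\NN_g$ of rank $2$ such
that
$$
p_g\vee f=p_f\vee g\qquad\text{for all }f\in F.
$$
\end{lem}

\begin{proof}
For $f\in F$, let $\lambda_f:=p_f\vee g$. As $p_f\le F$ and $g\notin F$, we
have $\rk\lambda_f=3$. That is, $\lambda_f$ is a line of $\NN_g$.

\medskip
\textbf{Step 1.} We show that these lines pass through a common point of
$\NN_g$. By \eqref{eq:ff},
$$
\lambda_f\vee\lambda_{f'}=p_f\vee f'\vee g
$$
has rank at most $4$. So any two of the lines are coplanar, and hence meet
in the modular lattice $\NN_g$. On the other hand, the join of all the lines
is $F\vee g=\hat1$, which has rank $r\ge5$. So they do not all lie in one
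plane of $\NN_g$.

Choose two distinct lines $\lambda,\lambda'$ of the family, and let
$p_g:=\lambda\wedge\lambda'$ and $\pi:=\lambda\vee\lambda'$. A line
$\lambda''$ of the family that is not in the plane $\pi$ meets $\pi$ in at
most one point. As it meets both $\lambda$ and $\lambda'$, it passes through
$p_g$. Such a line $\lambda''$ exists. Any line of the family that is in
$\pi$ meets $\lambda''$, so it passes through $\lambda''\wedge\pi=p_g$. Thus
$p_g\le\lambda_f$ for all $f\in F$.

\medskip
\textbf{Step 2.} We claim that $p_g\ne g\vee f_0$ for every $f_0\in F$.
Suppose otherwise. Then for each $f\in F$, the modular law in $\NN_f$ gives
$$
f_0\le\lambda_f\wedge F=p_f\vee\big((f\vee g)\wedge F\big)=p_f\le\ell\vee f.
$$
As $f_0\notin\ell$, the exchange property of $M$ yields $f\le\ell\vee f_0$.
So $F$ is contained in a flat of rank $3$, which contradicts
$\rk F=r-1\ge4$.

For each $f\in F$, the elements $p_g$ and $g\vee f$ are therefore distinct
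points of the line $\lambda_f$ of $\NN_g$. Hence $p_g\vee f=\lambda_f$.
\end{proof}

The next lemma shows that all these choices are consistent.

\begin{lem}
\label{lem:compat}
$p_g\vee h=p_h\vee g$ for all $g,h\in E$.
\end{lem}

\begin{proof}
By \eqref{eq:ff} and Lemma \ref{lem:extend}, we may assume that $g,h$ are
distinct points outside $F$. Let $a:=p_g\vee h$ and $b:=p_h\vee g$. Both
have rank at most $3$ and lie above $g\vee h$, which has rank $2$. Thus
$\rk(a\vee b)\le4<r$. As $g\le a\vee b$ and $F\vee g=\hat1$, there exists
$f\in F$ with $f\not\le a\vee b$. By Lemma \ref{lem:extend},
$$
a\vee f=p_f\vee g\vee h=b\vee f.
$$
Therefore
$$
\rk(a\vee b)+1=\rk(a\vee b\vee f)=\rk(a\vee f)=\rk a+1,
$$
so that $b\le a$. By symmetry, $a=b$.
\end{proof}

We can now assemble the new point.

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Recall that $p_g$ is a set of hyperplanes containing $g$, and that joins in
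$\NN$ are intersections. Lemma \ref{lem:compat} thus states that
$p_g\cap h^*=p_h\cap g^*$. It follows that the set of hyperplanes
$p:=\bigcup_{g\in E}p_g$ satisfies $p\cap g^*=p_g$ for every $g$.

We claim that $p$ is a linear class. Suppose that two of its members
intersect in a coline $C$, and choose $g\in C$. Both members belong to the
linear class $p_g$. So $p_g$, and hence $p$, contains every hyperplane
through $C$. We have shown that
$$
p\in\NN,\qquad p\vee g=p_g\quad\text{for all }g\in E.
$$

Let $M':=M+p$ be the extension of Lemma \ref{lem:crapo}. As $p_g$ has rank
$2$, we have $p\not\le g$ for all $g\in E$. Thus the new element is neither
a loop nor parallel to a point of $M$, and $M'$ is simple.

It remains to show that $M$ is $k$-dense in $M'$. Suppose that $Y'$ is a
flat of $M'$ of rank at least $k$ that is not spanned by the flat
$Y:=Y'\cap E$ of $M$. Then $Y'=Y\cup\{p\}$ and $p\not\le Y$, and
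$\rk Y=\rk Y'-1\ge k-1\ge1$. Choose $g\in Y$. The element
$$
Z:=p\vee Y=p_g\vee Y\in\NN_g
$$
has rank $\rk Y+1\ge k$, as $p_g$ is an atom of $\NN_g$ that is not below
$Y$. So $Z$ is a flat of $M$. Its closure in $M'$ contains $Y$ and $p$ and
has the same rank as $Y'$, so it equals $Y'$. But then
$Z\subseteq Y'\cap E=Y$, which is a contradiction.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let first $k<j<r-k$. We apply Theorem \ref{thm:local} $k$ times, each time
discarding the second term in braces. This gives
$$
W_j(M)-W_k(M)\ge W_j(M/B)-W_0(M/B)
$$
for a flat $B$ of rank $k$. The matroid $M/B$ has rank $r-k>j>0$, so it has
at least two flats of rank $j$. Thus the right-hand side is positive.

We turn to the equivalence. Condition $b$ says that any hyperplane and any
flat of rank $k+1$ contain a common flat of rank $k$. Thus conditions $a$
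and $b$ both depend only on the ranked poset of flats of rank at least $k$.
As both hold for modular matroids, $c$ implies $a$ and $b$.

We prove that each of $a$ and $b$ implies $c$ by induction on $k$, for all
ranks $r>2k$ at once. For $k=1$, this is Lemma \ref{lem:greene} and part $a$
of Lemma \ref{lem:mod}. Let $k\ge2$, so that $r\ge2k+1\ge k+3$, and suppose
that $M$ satisfies $a$ or $b$.

Any simple matroid $N$ in which $M$ is $k$-dense has at most
$W_{r-1}(N)=W_{r-1}(M)$ points, by Lemma \ref{lem:greene}. We may therefore
choose such an $N$ with the largest number of points. It satisfies the same
condition, $a$ or $b$, as $M$.

For every point $e$ of $N$, the matroid $N/e$ satisfies this condition with
$(k-1,r-1)$ in place of $(k,r)$. For $a$, this is \eqref{eq:inherit}. For
$b$, it follows by restricting attention to those $F$ and $X$ that contain
$e$. By the induction hypothesis, every $N/e$ is $(k-1)$-modular.

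If $N$ were not modular, then by Theorem \ref{thm:glue} it would be
$k$-dense in a simple matroid with more points. So would $M$, contrary to
the choice of $N$. Thus $N$ is modular, which proves $c$.
\end{proof}

\part{Complements and applications}

\section{The extremal decomposition}
\label{sec:decomp}

Theorem \ref{thm:main} does not say which points of a modular matroid may be
deleted. To describe this, recall that a subset of $\PG(n-1,q)$ is a
\emph{$t$-fold strong blocking set} if it meets every subspace of rank $t$
in a spanning set of that subspace \cite{DGMP11}. As every subspace of
higher rank is a join of subspaces of rank $t$, for $t\le n$ this means
precisely that the subset is $t$-dense.

\begin{thm}
\label{thm:decomp}
Let $1\le k<r/2$. Then $W_k(M)=W_{r-k}(M)$ if and only if either $M$ is
modular, or
$$
M=M_0\oplus M_1,
$$
where $M_1$ is a modular matroid of rank $s$ with $0\le s\le k-2$, and $M_0$
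is a $(k-s)$-fold strong blocking set in $\PG(r-s-1,q)$ for some $q$.
Moreover, the modular matroid in which $M$ is $k$-dense is unique up to
isomorphism.
\end{thm}

\begin{proof}
Suppose that $M=M_0\oplus M_1$ as stated. A flat of
$\PG(r-s-1,q)\oplus M_1$ of rank at least $k$ meets the first summand in
rank at least $k-s$. So $M$ is $k$-modular, and the \emph{if} direction
follows from Lemma \ref{lem:easy}.

Conversely, suppose that equality holds. By Theorem \ref{thm:main}, $M$ is
$k$-dense in a modular matroid $N$, which is unique by Lemma
\ref{lem:completion}. Assume that some point $p$ of $N$ is not in $E$. Write
$N=N_0\oplus M_1$, where $N_0$ is the summand in part $b$ of Lemma
\ref{lem:mod} that contains $p$, and let $s$ be the rank of $M_1$.

The flat that consists of $p$ and all points of $M_1$ has rank $s+1$ and is
not spanned by its intersection with $E$. Thus $s\le k-2$. In particular,
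$k\ge2$, and $N_0$ has rank
$$
r-s\ge r-k+2\ge k+3\ge5.
$$
So $N_0=\PG(r-s-1,q)$ for some $q$. This argument shows that any summand
with a point outside $E$ has rank greater than $r/2$, so $N_0$ is the only
such summand. Thus $M=M_0\oplus M_1$, where $M_0$ is a restriction of $N_0$.
Finally, if $Y$ is a flat of $N_0$ of rank $k-s$, then its union with $M_1$
has rank $k$ and is spanned by points of $E$. Hence $Y$ is spanned by
$Y\cap E$.
\end{proof}

\section{Applications}
\label{sec:appl}

\subsection{The shape of the Whitney sequence}

A $k$-modular matroid is also $(k+1)$-modular. Theorem \ref{thm:main}
therefore shows that a single equality $W_k=W_{r-k}$ makes the whole middle
part of the Whitney sequence symmetric.

\begin{cor}
For each matroid of rank $r\ge3$ there is an integer
$1\le\kappa\le\lceil r/2\rceil$ such that $W_k<W_{r-k}$ for $1\le k<\kappa$,
and $W_k=W_{r-k}$ for $\kappa\le k\le r-\kappa$.
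\end{cor}

Every value of $\kappa$ occurs, by Lemma \ref{lem:mod} and Example
\ref{ex:hole}. For $j<r-k$, the local inequality yields the best possible
lower bound on the deficit.

\begin{thm}
For $0\le k\le j\le r-k$, we have
$$
W_j(M)-W_k(M)\ge\binom rj-\binom rk.
$$
If $k<j<r-k$, then equality holds if and only if $E$ is independent.
\end{thm}

\begin{proof}
When $E$ is independent, $W_i(M)=\binom ri$ and equality holds. We prove the
remaining statements by induction on $r$. There is nothing to prove if $j=k$
or $j=r$, so we assume that $k<j<r$.

Let first $k=0$, and fix a basis $B$. The subsets of $B$ of size $j$ span
$\binom rj$ distinct flats, which proves the inequality. Suppose that there
is a point $x\notin B$. The circuit in $B\cup\{x\}$ contains two distinct
points $b,b'\in B$. Choose $I\subseteq B\setminus\{b,b'\}$ of size $j-1$.
Then $I\cup\{x\}$ spans a flat of rank $j$. A subset of $B$ that spans this
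flat would contain $I\cup\{b,b'\}$, which is impossible. So the inequality
is strict.

Now let $k\ge1$. Theorem \ref{thm:local} and the induction hypothesis give
$$
W_j(M)-W_k(M)\ge
\binom{r-1}j-\binom{r-1}{k-1}+\binom{r-1}{j-1}-\binom{r-1}k
=\binom rj-\binom rk.
$$
Suppose that equality holds and $j<r-k$, so that $r\ge4$. Then equality
holds for each $M/e$ with the indices $(k-1,j)$, so no simplified
contraction $M/e$ has a circuit. But a circuit of $M$ with at least four
points yields such a circuit when we contract one of its points, and a
circuit with three points does so when we contract a point outside its span.
Thus $M$ has no circuits.
\end{proof}

\subsection{Point configurations in characteristic zero}

In the real plane, the only extremals of the de Bruijn--Erd\H{o}s theorem
are the near-pencils. The corresponding statement for flats of any dimension
is the following.

\begin{cor}
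Let $M$ be the matroid of a finite spanning set $E$ in the projective space
of $K^r$, where $K$ is a field of characteristic zero, and let
$1\le k<j\le r-k$. Then $W_k(M)=W_j(M)$ if and only if $j=r-k$ and $K^r$ is
a direct sum of subspaces of dimension at most two such that each point of
$E$ lies in one of them.
\end{cor}

\begin{proof}
The condition on $E$ says that $M$ is a direct sum of points and lines. Such
a matroid is modular, which proves the \emph{if} direction.

Conversely, suppose that equality holds. By Theorem \ref{thm:main}, $j=r-k$
and $M$ is $k$-dense in a modular matroid $N$. Either $k=1$ and $M=N$, or
$r-3\ge k$. In both cases $M$ and $N$ have the same contractions of rank
three. None of these is a finite projective plane, as a finite subplane of
the projective plane over $K$ would be coordinatized by a finite subfield of
$K$. By Lemma \ref{lem:mod}, $N$ is therefore a direct sum of points and
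lines. The same is then true of its restriction $M$.
\end{proof}

\subsection{Intersection cohomology}

The space $\IH^k$ is in general larger than $\HH^k$. The extremals are
exactly the matroids for which it is not.

\begin{cor}
Let $1\le k<r/2$. Then $W_k(M)=W_{r-k}(M)$ if and only if $\IH^k=\HH^k$.
\end{cor}

\begin{proof}
If $\IH^k=\HH^k$, then Theorem \ref{thm:top} and Poincar\'e duality give
$$
W_k(M)\le W_{r-k}(M)\le\dim\IH^{r-k}=\dim\IH^k=W_k(M).
$$

For the converse, we use that $\sum_i\dim(\IH^i)\,t^i$ is the $Z$-polynomial
$$
Z_M(t):=\sum_{B\in\LL(M)}t^{\rk B}P_{M/B}(t);
$$
see \cite{BHMPW}. Here the Kazhdan-Lusztig polynomials $P_M$ are uniquely
determined by the conditions that $P_M=1$ in rank $0$, that $\deg P_M<r/2$
in rank $r>0$, and that $Z_M(t)=t^rZ_M(1/t)$. The computation that follows
is a routine use of this characterization, and we claim no novelty for it.

Suppose that equality holds, so that $M$ is $k$-dense in a modular matroid
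$N$. For each flat $B$ of $M$, define
$$
Q_B(t):=\sum_{Y\in\LL(N):\,Y\cap E=B}t^{\rk Y-\rk B}.
$$
Every term other than that of $Y=\cl_N(B)$ has $\rk Y<k<r/2$. So $Q_E=1$,
and $\deg Q_B<(r-\rk B)/2$ for $B\ne E$. Moreover,
$\sum_{B'\supseteq B}t^{\rk B'-\rk B}Q_{B'}(t)$ is the generating function
of the Whitney numbers of $N/\cl_N(B)$, which are symmetric by Lemma
\ref{lem:mod}. By downward induction on $B$, we obtain $Q_B=P_{M/B}$. Hence
$Z_M(t)=\sum_iW_i(N)\,t^i$, and $\dim\IH^k=W_k(N)=W_k(M)=\dim\HH^k$.
\end{proof}

\section{Discussion and open questions}

\subsection{Near-extremals}

Example \ref{ex:hole} with $m=k$ shows that the deficit $W_{r-k}-W_k$ can
equal one for matroids with arbitrarily many points. By Theorem
\ref{thm:local}, the deficit does not increase under projection. Our gluing
argument, however, requires the projections to be exactly extremal. We do
not know how to describe the matroids with a given small deficit.

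\subsection{Combinatorial proofs}

Hodge theory enters the proof of Theorem \ref{thm:main} only through
Theorems \ref{thm:top} and \ref{thm:local}. The second of these implies the
first by induction on the rank, and both are statements about counting
flats. A combinatorial proof of Theorem \ref{thm:local} would therefore make
both the top-heavy inequality and its extremals elementary.

\subsection{Bruhat intervals}

Bj\"orner and Ekedahl \cite{BE09} proved a top-heavy inequality for lower
Bruhat intervals, by an argument that served as the model for \cite{HW17}.
It is natural to ask for its equality cases at a single index. Our local
inequality depends on the relation $y_e^2=0$, and we do not know a
substitute for it in that setting.

\end{document}
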